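# A short proof that Wang's conjecture fails for convex Euclidean domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Sun proved that Wang's uniqueness conjecture for the problem $\Delta u=0$, $\partial_\nu u+\lambda u=u^q$ fails on some real-analytic convex domains in $\mathbb R^n$, $n\ge3$. We give a short proof. Our domains are explicit, smooth and invariant under an inversion. The estimates come from the divergence theorem and Green's formula, and the solution comes from the contraction principle. A single domain works for all $(q,\lambda)$ near the critical pair.

## 1. Introduction

Let $n\ge3$, $a=\frac{n-2}{2}$ and $q_*=\frac n{n-2}$, so that $a(q_*-1)=1$. We study positive solutions of

$$
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u+\lambda u=u^q\ \text{ on }\partial\Omega, \tag{P}
$$

where $\nu$ is the outward unit normal. We write $\sigma_1(\Omega)$ for the first positive Steklov eigenvalue.

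### Previous results

Wang [W] considered compact manifolds with nonnegative Ricci curvature whose boundary has principal curvatures at least $1$. He conjectured that, for $1<q\le q_*$ and $0<\lambda\le 1/(q-1)$, every positive solution of (P) is constant, except on the unit ball at $(q,\lambda)=(q_*,a)$. Gu and Li [GL] proved this for the ball, after work of Guo and Wang [GW]. Partial results on manifolds are due to Guo, Hang and Wang [GHW] and to Cai [C].

Jiang and Sun [JS] observed that the manifolds with $\sigma_1<1$ found in [SWW, GH] violate the conjecture. This mechanism is unavailable in $\mathbb R^n$, where $\sigma_1\ge1$ by a theorem of Xia and Xiong [XX]. The main theorem of [JS] is that the conjecture fails there too.

**Theorem A** ([JS, Theorem 1.3]). *For $n\ge3$ there are $\varepsilon>0$ and $\delta\in(0,1)$ with the following property. Whenever $q_*-\varepsilon<q\le q_*$ and $\frac{\delta}{q-1}<\lambda\le\frac1{q-1}$, there is a bounded, strictly convex, real-analytic domain $\Omega\subset\mathbb R^n$, with all principal curvatures greater than $1$ and $\sigma_1(\Omega)>1$, on which (P) has a nonconstant positive solution $u\in C^\infty(\overline\Omega)$.*

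To my knowledge, the proof in [JS] is the only previous one.

### The result

Let $\mathcal C$ consist of the following $2n-2$ vectors, each of length $\sqrt2$:

$$
\tfrac15(7e_n\pm e_1),\qquad \tfrac13(4e_n\pm\sqrt2\,e_i)\quad(2\le i\le n-1).
$$

Put $m(x)=\min_{c\in\mathcal C}c\cdot x$, and let $\Gamma$ be the open convex cone $\{m>0\}$. For integers $k\ge1$ define

$$
\phi_k(x)=\Big(\sum_{c\in\mathcal C}(c\cdot x)^{-k}\Big)^{-1/k}\quad(x\in\Gamma),\qquad
\Omega_k=\{x\in\Gamma:\ 1+|x|^2<2\phi_k(x)\}.
$$

**Theorem B.** *For $n\ge3$ there are $\eta>0$ and $k_0$ such that, for every $k\ge k_0$:*

1. *$\Omega_k$ is a bounded, strictly convex, real-analytic domain, all its principal curvatures are greater than $1$, and $\sigma_1(\Omega_k)>1$.*
2. *Whenever $|q-q_*|+|\lambda-a|<\eta$, problem (P) has a nonconstant positive solution in $C^\infty(\overline{\Omega_k})$.*

Since $1/(q-1)\to a$ as $q\to q_*$, Theorem A follows by taking $\varepsilon$ and $1-\delta$ small. Theorem B is somewhat stronger: the domain does not depend on $(q,\lambda)$, and $q$ may be supercritical.

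### What is borrowed and what is new

The geometric idea is due to Jiang and Sun. On an intersection of unit balls whose centres are equidistant from the origin, a multiple of $|x|^{2-n}$ solves the critical problem. The Kelvin transform turns its linearization into $\partial_\nu w=w$. This has only the zero solution if the centres of the faces do not lie in a hyperplane. We also use a Euclidean form of the weighted Reilly-type identity behind [XX], of which [JS] uses a singular version.

What is new is a proof that never solves or analyses a boundary problem on a nonsmooth domain. It rests on two observations. First, smoothing with the *homogeneous* function $\phi_k$ preserves the inversion symmetry exactly, so the Kelvin transform acts on the smooth domain itself. Second, the curvature bound gives a uniform sup-norm estimate directly from Green's formula. The table shows what this removes.

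| Used in [JS] | Used here |
|---|---|
| $H^2$ regularity of Steklov eigenfunctions on nonsmooth convex domains, and an identity with a measure-valued Hessian | The divergence theorem for smooth functions (Lemma 2) |
| Bi-Lipschitz pullbacks, with convergence of their coefficients and boundary Jacobians | No pullback; one integration by parts (Lemma 1) |
| Uniform boundary Hölder estimates for Robin problems on Lipschitz domains, and convergence of resolvents | Green's formula and interior compactness of harmonic functions (Lemma 3, Proposition 4) |
| Leray–Schauder degree, then a rescaling of the domain | One contraction |
| The Xia–Xiong theorem | One line from Lemma 2 |

### Standard tools

We use the maximum principle, Green's representation formula, interior compactness and the Kelvin transform for harmonic functions [GT, Chapters 2 and 4]. We also use two textbook facts. They are applied only on a fixed smooth bounded domain, with no control of constants.

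**(S1)** Smooth boundary data have harmonic extensions in $C^\infty(\overline\Omega)$. The Dirichlet-to-Neumann operator $\Lambda$, whose eigenvalues are the Steklov eigenvalues, is self-adjoint and elliptic of order one. Thus its eigenfunctions are smooth, and if $1$ is not an eigenvalue then $\Lambda-1:H^{j+1}(\partial\Omega)\to H^j(\partial\Omega)$ is an isomorphism for every integer $j\ge0$ [T, Chapter 7].

**(S2)** If $w\in H^j(\partial\Omega)$ takes values in a compact interval $I$ and $G$ is smooth on a neighbourhood of $\partial\Omega\times I$, then $G(\cdot,w)\in H^j(\partial\Omega)$ [T, Chapter 13, §3].

## 2. The domains

Since $1/\phi_k(x)$ is the $\ell^k$ norm of $(1/(c\cdot x))_{c\in\mathcal C}$, the functions $\phi_k$ increase to $m$, locally uniformly on $\Gamma$. Hence the open sets $\Omega_k$ increase to

$$
\Omega_\infty=\{1+|x|^2<2m(x)\}=\bigcap_{c\in\mathcal C}B_1(c).
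$$

The closure of this set has diameter at most $2$. It lies in $\Gamma$ and in the annulus $A=\{\frac13\le|x|\le3\}$.

As $m(e_n)=\frac43$, we may assume throughout that $k$ is so large that $\phi_k(e_n)>\frac54$. We often omit the index $k$. Constants $C$ are independent of $k$, and $\|\cdot\|_s$ denotes the norm of $L^s(\partial\Omega_k)$.

The function $\phi$ is positive, real analytic and homogeneous of degree one. It is concave because, in addition, the set $\{\phi\ge1\}=\{x\in\Gamma:\sum_c(c\cdot x)^{-k}\le1\}$ is convex. Its gradient is

$$
\nabla\phi=\sum_c\theta_c^{k+1}c,\qquad\text{where}\quad \theta_c=\frac{\phi}{c\cdot x}\in(0,1),\quad\sum_c\theta_c^k=1 .
$$

Thus $|\nabla\phi|<\sqrt2$. For almost every $x$, the minimum $m(x)$ is attained by a single $c_0$. At such a point $\theta_c^k\le (m(x)/(c\cdot x))^k\to0$ for $c\neq c_0$, and so $\nabla\phi_k(x)\to c_0$. The function $h=2-|\nabla\phi|^2$, which is homogeneous of degree zero, therefore satisfies

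$$
0<h\le2,\qquad x\cdot\nabla h=0,\qquad h_k\to0\ \text{ a.e. in }\Gamma. \tag{1}
$$

Write

$$
V=\phi-\tfrac12(1+|x|^2),\qquad\text{so that}\quad\Omega=\{V>0\}.
$$

We have $D^2V\le-I$, $V(e_n)>\frac14$ and $V(2e_n)>0$. So $\Omega$ is convex, $\nabla V\ne0$ on $\partial\Omega=\{V=0\}$, and $\partial\Omega$ is real analytic. With $x^*=x/|x|^2$, homogeneity gives $V(x^*)=V(x)/|x|^2$. Hence **the inversion $x\mapsto x^*$ maps $\Omega$ onto itself.**

On $\partial\Omega$ put $g=|\nabla V|$, so that $g\nu=x-\nabla\phi$. Euler's relation $x\cdot\nabla\phi=\phi$ and the equation $2\phi=1+|x|^2$ give

$$
g^2=|\nabla\phi|^2-1=1-h<1,\qquad 2g\,(x\cdot\nu)=|x|^2-1. \tag{2}
$$

The second fundamental form is the restriction of $-D^2V/g$ to the tangent space. Hence **all principal curvatures are at least $1/g>1$**, and $\Omega$ is strictly convex.

For $x\in\overline\Omega$ and $y\in\partial\Omega$, Taylor's formula at $y$ gives

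$$
g(y)\,(y-x)\cdot\nu(y)\ge V(x)+\tfrac12|x-y|^2 .
$$

Use $g<1$, and for the last two inequalities below take $x=e_n$. This yields

$$
(y-x)\cdot\nu(y)\ge\tfrac12|x-y|^2,\qquad (y-e_n)\cdot\nu(y)\ge\tfrac14,\qquad g\ge\tfrac18. \tag{3}
$$

The divergence theorem for the field $f(y)(y-e_n)$ now gives

$$
\int_{\partial\Omega}f\le 4\int_\Omega\big(nf+2|\nabla f|\big)\qquad\text{for }0\le f\in W^{1,1}(\Omega). \tag{4}
$$

In particular $|\partial\Omega|\le C$. Also $2|\partial\Omega|\ge\int_{\partial\Omega}(y-e_n)\cdot\nu=n|\Omega|\ge 1/C$, since the domains increase with $k$.

The function $E$ in the next lemma measures how far a multiple of $|x|^{2-n}$ is from solving the critical problem.

**Lemma 1.** *Let $E=2\,x\cdot\nu-(|x|^2-1)$ on $\partial\Omega_k$. Then $\|E\|_n\to0$ as $k\to\infty$.*

*Proof.* By (2), $E=2(1-g)\,x\cdot\nu$, so $|E|\le6$. Since $(1-g)^2\le1-g^2=h$ and $g\ge\frac18$,

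$$
E^2\le32\,gh\,(x\cdot\nu)^2=16\,h\,(|x|^2-1)\,x\cdot\nu .
$$

By the divergence theorem, (1) and dominated convergence,

$$
\int_{\partial\Omega}E^2\le16\int_\Omega h\,\big((n+2)|x|^2-n\big)\longrightarrow0 .
$$

As $|E|\le 6$, the lemma follows. ∎

## 3. The linear estimate

In this section, a harmonic function on $\Omega_k$ means one in $C^\infty(\overline{\Omega_k})$. Put $M=-D^2\phi\ge0$.

**Lemma 2.** *If $w$ is harmonic on $\Omega$, then*

$$
\int_\Omega\Big(V|D^2w|^2+M(\nabla w,\nabla w)\Big)=\int_{\partial\Omega}\Big(g\,(\partial_\nu w)^2-w\,\partial_\nu w\Big). \tag{5}
$$

*Consequently $\sigma_1(\Omega)>1$.*

*Proof.* The field $V\,D^2w\,\nabla w-(\nabla V\cdot\nabla w+w)\nabla w$ has divergence

$$
V|D^2w|^2-D^2V(\nabla w,\nabla w)-|\nabla w|^2,
$$

which is the left integrand. On $\partial\Omega$ we have $V=0$ and $\nabla V=-g\nu$, so its normal component is the right integrand. This proves (5).

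If $w\not\equiv0$ and $\partial_\nu w=\sigma w$ with $\sigma>0$, then $0\le\int_{\partial\Omega}(g\sigma^2-\sigma)w^2<(\sigma^2-\sigma)\|w\|_2^2$. Hence $\sigma>1$. ∎

This completes the proof of part 1 of Theorem B. The next proof uses the sign of the double-layer kernel on a convex domain, an idea that goes back to C. Neumann.

**Lemma 3.** *If $w$ is harmonic on $\Omega$, then $\|w\|_\infty\le C\|\partial_\nu w+aw\|_n$.*

*Proof.* Changing the sign of $w$ if necessary, assume $\mu:=\|w\|_\infty=\max w$. Put $z=\mu-w\ge0$ and $f=\partial_\nu w+aw$, so that $\partial_\nu z+az=a\mu-f$. For $x\in\Omega$, Green's formula and the first inequality in (3) give

$$
\begin{aligned}
(n-2)|S^{n-1}|\,z(x)
&=\int_{\partial\Omega}|x-y|^{2-n}\Big(\partial_\nu z+(n-2)\frac{(y-x)\cdot\nu}{|x-y|^2}\,z\Big)\,dS_y\\
&\ge\int_{\partial\Omega}|x-y|^{2-n}(a\mu-f)\,dS_y\\
&\ge 2^{2-n}a\mu\,|\partial\Omega|-\big\||x-\cdot|^{2-n}\big\|_{n/(n-1)}\,\|f\|_n .
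\end{aligned}
$$

Let $s=n(n-2)/(n-1)$. Since $s+1<n$, the functions $y\mapsto|x-y|^{-s}$ are bounded in $W^{1,1}(\Omega)$, uniformly in $x$ and $k$. By (4), the norm of the kernel in the last line is at most $C$. Since $\inf_\Omega z=0$ and $|\partial\Omega|\ge 1/C$, we obtain $\mu\le C\|f\|_n$. ∎

**Proposition 4.** *There is $C$ such that, for all large $k$, every harmonic function $w$ on $\Omega_k$ satisfies*

$$
\|w\|_\infty\le C\|\partial_\nu w-w\|_n .
$$

*Proof.* Otherwise, along a sequence $k\to\infty$, there are harmonic functions $w_k$ on $\Omega_k$ such that

$$
\|w_k\|_\infty=1,\qquad \|f_k\|_n\to0,\qquad\text{where } f_k=\partial_\nu w_k-w_k .
$$

Then $\|\partial_\nu w_k\|_2\le C$, and $\int_{\Omega_k}|\nabla w_k|^2=\int_{\partial\Omega_k}w_k\,\partial_\nu w_k\le C$. By (5) and $g<1$,

$$
\int_{\Omega_k}\Big(V_k|D^2w_k|^2+M_k(\nabla w_k,\nabla w_k)\Big)\le\int_{\partial\Omega_k}f_k\,\partial_\nu w_k\longrightarrow0. \tag{6}
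$$

Since $|w_k|\le1$, a subsequence converges, with all derivatives, locally uniformly in $\Omega_\infty$. The functions $V_k$ increase to a positive limit there. So (6) shows that the limit of $w_k$ is an affine function $b+p\cdot x$.

*Step 1: $p=0$.* Let $0\le\zeta\in C_c^\infty(\Omega_\infty)$, and write $\partial_p=p\cdot\nabla$. Since $M_k\ge0$, for large $k$ we have

$$
0\le-\int\phi_k\,\partial_p^2\zeta=\int\zeta M_k(p,p)
\le2\int\zeta M_k(\nabla w_k,\nabla w_k)+2\sup_{\operatorname{supp}\zeta}|\nabla w_k-p|^2\int\zeta\operatorname{tr}M_k .
$$

The first term on the right tends to $0$ by (6). So does the second, because $\int\zeta\operatorname{tr}M_k=-\int\phi_k\Delta\zeta$ is bounded. Thus $\int m\,\partial_p^2\zeta=0$. Taking mollifiers for $\zeta$, we see that $t\mapsto m(y+tp)$ is affine near $t=0$ for every $y\in\Omega_\infty$.

The two one-sided derivatives of this function at $0$ are the minimum and the maximum of $c\cdot p$ over those $c$ with $c\cdot y=m(y)$. Hence $c\cdot p$ is the same for all such $c$.

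Apply this at the two points $y_\pm=e_n\pm\frac13e_1$. Every $c\in\mathcal C$ other than $\frac15(7e_n\pm e_1)$ satisfies $c\cdot y_\pm=\frac43=m(y_\pm)$. Both points lie in $\Omega_\infty$, because $1+|y_\pm|^2=\frac{19}9<\frac83$. Since $n\ge3$, the two sets of minimizing vectors overlap, and together they cover $\mathcal C$. So $c\cdot p$ is constant on $\mathcal C$. Comparing the two signs in each pair of vectors gives $p_1=\dots=p_{n-1}=0$. Then $\frac75p_n=\frac43p_n$, and so $p=0$.

*Step 2: the contradiction.* By dominated convergence, $\int_{\Omega_k}(w_k-b)^2\to0$. Apply (4) to $(w_k-b)^2$. The Cauchy–Schwarz inequality and the bound on $\int_{\Omega_k}|\nabla w_k|^2$ give $\|w_k-b\|_2\to0$.

Since $\int_{\partial\Omega_k}\partial_\nu w_k=0$, we also have $\int_{\partial\Omega_k}w_k=-\int_{\partial\Omega_k}f_k\to0$. As $|\partial\Omega_k|\ge1/C$, this forces $b=0$. Thus $\|w_k\|_2\to0$, and hence $\|w_k\|_n\to0$ because $|w_k|\le1$. Lemma 3 now gives

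$$
1=\|w_k\|_\infty\le C\|f_k+(a+1)w_k\|_n\longrightarrow0,
$$

a contradiction. ∎

## 4. The nonconstant solution

We prove part 2 of Theorem B. It suffices to find a nonconstant positive harmonic function $u\in C^\infty(\overline\Omega)$ with

$$
\partial_\nu u+\lambda u=a\,u^q\quad\text{on }\partial\Omega, \tag{7}
$$

because $a^{1/(q-1)}u$ then solves (P).

**The Kelvin transform.** We seek $u(x)=|x|^{2-n}v(x^*)$ with $v$ positive and harmonic on $\Omega$. Then $u$ is positive and harmonic on $\Omega$, and $v(x)=|x|^{2-n}u(x^*)$. The inversion is conformal and preserves $\Omega$, so its differential sends $\nu(x)$ to $|x|^{-2}\nu(x^*)$. Differentiating the formula for $v$, we obtain for $x\in\partial\Omega$

$$
|x|^{-n}\big(\partial_\nu u+\lambda u-au^q\big)(x^*)
=\partial_\nu v+\frac{2a\,x\cdot\nu+\lambda}{|x|^2}\,v-a|x|^{(n-2)(q-q_*)}v^q .
$$

Substitute $2\,x\cdot\nu=|x|^2-1+E$ and $v=1+w$. Then (7) is equivalent to

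$$
\partial_\nu w-w=F(x,w)-\frac{aE}{|x|^2}(1+w)=:G(x,w), \tag{8}
$$

where

$$
F(x,t)=a|x|^{(n-2)(q-q_*)}(1+t)^q-\Big(a+\frac{\lambda-a}{|x|^2}\Big)(1+t)-t .
$$

The function $F$ does not depend on $k$. At $(q,\lambda)=(q_*,a)$ it satisfies

$$
F(x,0)=0,\qquad \partial_tF(x,0)=a(q_*-1)-1=0. \tag{9}
$$

**The contraction.** By Lemma 2 and (S1), the inverse $R=(\Lambda-1)^{-1}$ exists and preserves $C^\infty(\partial\Omega)$. Proposition 4 and the bound $|\partial\Omega|\le C$ give a constant $K$ such that, for all large $k$ and all smooth $f$,

$$
\|Rf\|_\infty\le K\min\{\|f\|_n,\|f\|_\infty\}.
$$

By uniform approximation, $R$ maps $C(\partial\Omega)$ into itself with the same bound.

By (9) and continuity, we can choose first $r\in(0,\frac12]$ and then $\eta\in(0,q_*-1)$ so that, whenever $|q-q_*|+|\lambda-a|<\eta$,

$$
K|\partial_tF|\le\tfrac14\ \text{ on }A\times[-r,r],\qquad K|F(\cdot,0)|\le\tfrac r4\ \text{ on }A .
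$$

By Lemma 1, for all large $k$ we also have $K\big\|aE/|x|^2\big\|_n\le r/4$.

Consider the map $\Psi(w)=R\big(G(\cdot,w)\big)$ on the closed ball $\{\|w\|_\infty\le r\}$ of $C(\partial\Omega)$. The last three bounds give

$$
\|\Psi(0)\|_\infty\le\tfrac r2,\qquad
\|\Psi(w)-\Psi(\tilde w)\|_\infty\le\big(\tfrac14+\tfrac r4\big)\|w-\tilde w\|_\infty\le\tfrac12\|w-\tilde w\|_\infty .
$$

So $\Psi$ is a contraction of this ball into itself, and it has a fixed point $w$.

**Smoothness.** If $w\in H^j(\partial\Omega)$, then $G(\cdot,w)\in H^j(\partial\Omega)$ by (S2), and so $w=\Psi(w)\in H^{j+1}(\partial\Omega)$ by (S1). Starting from $j=0$, we find that $w$ is smooth. Its harmonic extension belongs to $C^\infty(\overline\Omega)$ and satisfies (8). Hence $u\in C^\infty(\overline\Omega)$ satisfies (7).

**Positivity and nonconstancy.** By the maximum principle, $\frac12\le v\le\frac32$ on $\overline\Omega$, so $u>0$. The points $2e_n$ and $(2e_n)^*=\frac12e_n$ lie in $\Omega$, and

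$$
u(2e_n)\le\tfrac32\cdot2^{2-n}\le\tfrac34<1\le\tfrac12\cdot2^{n-2}\le u(\tfrac12e_n).
$$

Thus $u$ is not constant. This proves Theorem B, and with it Theorem A. ∎
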